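\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hypRes}{hypRes}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\MHRL}{MHRL}
\DeclareMathOperator{\Char}{char}
\newcommand{\Vv}{\boldsymbol{v}}
\newcommand{\Vw}{\boldsymbol{w}}
\newcommand{\widevec}[1]{\overrightarrow{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}[mainth]{Corollary}
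\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}

\title[Semistable reduction loci under iteration]{Intrinsic semistable reduction loci under iteration in degrees two, three, and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the degrees in which the semistable reduction loci of the iterations of a non-archimedean rational function must settle down. No assumption is made on the characteristic or the residue characteristic. In degree two we give a closed formula for the locus of every iteration. This extends Okuyama's stationarity theorem to residue characteristic $2$ and determines its transitional range. In degree three the loci are eventually periodic of period at most two, and there is one coordinate in which the $j$th iteration has semistable reduction for every $j\ge17$. The constant $17$ is optimal. In every degree at least four, we exhibit a rational function for which no coordinate works for infinitely many iterations.
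\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-archimedean absolute value $|\cdot|$, with valuation ring $K^\circ$ and residue field $k$. We fix $\pi\in K$ with $0<|\pi|<1$. We write $\sP^1$ for the Berkovich projective line over $K$ and $\rho$ for the hyperbolic metric on $\sH^1=\sP^1\setminus\bP^1(K)$. The point given by the disk $\{|z-a|\le r\}$ is $\xi_{a,r}$, and $\xi_g=\xi_{0,1}$ is the Gauss point. A direction $\Vv=\widevec{\xi\xi'}\in T_\xi\sP^1$ corresponds to the component $U(\Vv)$ of $\sP^1\setminus\{\xi\}$ containing $\xi'$. General references are \cite{BR10,BenedettoBook}.

\subsection{Intrinsic reductions and semistable reduction loci}
Let $\phi\in K(z)$ have degree $d>1$, and let $\xi\in\sH^1$. Following Okuyama \cite{OkuDepth}, the \emph{intrinsic reduction} $\tilde\phi_\xi$ is the selfmap of $T_\xi\sP^1$ which is the tangent map of $\phi$ if $\phi(\xi)=\xi$, and the constant $\widevec{\xi\phi(\xi)}$ otherwise. Its \emph{intrinsic depth} at $\Vv$ is $\dep_{\Vv}\tilde\phi_\xi:=(\phi^*\delta_\xi)(U(\Vv))$.

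The hyperbolic resultant function $\hypRes_\phi$ of \cite{OkuGeom} is a normalization of Rumely's function $\ordRes_\phi$. It is convex, proper, and piecewise affine on $(\sH^1,\rho)$. Its minimum locus $\MHRL(\phi)$ is a possibly trivial closed interval with type II ends, and is a singleton when $d$ is even \cite{Rumely15}. For $M\in\PGL(2,K)$, the conjugate $M^{-1}\circ\phi\circ M$ has GIT semistable reduction if and only if $M(\xi_g)\in\MHRL(\phi)$ \cite[Theorem C]{Rumely17}. For this reason $\MHRL(\phi)$ is also called the intrinsic semistable reduction locus.

Applied to the $j$th iteration $\phi^j$, the slope formula of \cite{OkuDepth} (see also \cite[(1.1)]{OkuQuad}) says that for every $\Vv\in T_\xi\sP^1$,
\begin{gather}
 \sigma_j(\Vv):=2(d^j-1)\,\rd_{\Vv}\hypRes_{\phi^j}
 =d^j+\epsilon_j(\Vv)-2\dep_{\Vv}\widetilde{(\phi^j)}_\xi,\label{eq:slope}
\end{gather}
where $\epsilon_j(\Vv)=-1$ if $\widetilde{(\phi^j)}_\xi$ fixes $\Vv$, and $\epsilon_j(\Vv)=1$ otherwise. By convexity, $\xi\in\MHRL(\phi^j)$ if and only if $\sigma_j\ge0$ on $T_\xi\sP^1$. Moreover, $\MHRL(\phi^j)$ is disjoint from $U(\Vv)$ if $\sigma_j(\Vv)>0$, and is contained in $U(\Vv)$ if $\sigma_j(\Vv)<0$.

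\subsection{Main results: stationarity and its limits}
Rumely \cite{Rumely15} asked how the loci $\MHRL(\phi^j)$, $j\ge1$, are related. For polynomials, Nie and Okuyama \cite{NO} proved that the locus does not depend on $j\ge d-1$. For quadratic rational functions, Okuyama \cite[Theorem 1]{OkuQuad} proved that it is eventually stationary, assuming $\Char k\ne2$ when the intrinsic reduction has finite order $p$. In that case his theorem leaves a transitional range $p\le j<q$, in which the locus is only confined to an annulus. He also announced examples in equal positive characteristic, including characteristic $2$, where it moves in several steps.

Our first result removes the assumption on $k$ and computes all the loci.

\begin{mainth}[Degree two]\label{th:quad}
Let $\phi\in K(z)$ be quadratic, and write $\MHRL(\phi)=\{\xi_\phi\}$. If $\tilde\phi_{\xi_\phi}$ is constant or of degree two, then $\MHRL(\phi^j)=\{\xi_\phi\}$ for every $j\ge1$. Otherwise, there is a coordinate in which $\xi_\phi=\xi_g$ and
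\begin{gather}
 \phi(z)=az+1+\frac cz,\qquad |a|=1,\quad 0<|c|<1,\label{eq:normal}
\end{gather}
and then for every $j\ge1$,
\begin{gather}
 \MHRL(\phi^j)=\{\xi_{0,r_j}\},\qquad
 r_j:=\max\Bigl\{|c|^{1/2},\ \min_{1\le n\le j}|1+a+\cdots+a^{n-1}|\Bigr\}.\label{eq:radius}
\end{gather}
If $\tilde\phi_{\xi_\phi}$ has infinite order, then $r_j\equiv1$. If it has finite order $p$, then $r_j<r_{j-1}$ exactly for $j=p$ when $\Char k=0$, and exactly for $j=p,p\ell,\ldots,p\ell^e$, with some integer $e\ge0$, when $\Char k=\ell>0$. In particular, the loci are always eventually stationary.
\end{mainth}

Our principal result concerns degree three. Let $\nu_\phi$ be the canonical equilibrium measure of $\phi$. Its \emph{barycenter}
\begin{gather*}
 B_\phi:=\{\xi\in\sP^1:\nu_\phi(U(\Vv))\le1/2\text{ for every }\Vv\in T_\xi\sP^1\}
\end{gather*}
is a possibly trivial closed interval in $\sH^1$; this is due to Rivera-Letelier, see \cite{Jacobs}. Jacobs \cite[Theorem 3]{Jacobs} showed, for $\Char K=0$, that $\MHRL(\phi^j)$ eventually lies within any given distance of $B_\phi$. This does not say that the loci reach $B_\phi$, or that they meet one another.

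\begin{mainth}[Degree three]\label{th:cubic}
Let $\phi\in K(z)$ be cubic.
\begin{enumerate}[(i)]
\item There is a type II point of $B_\phi$ which belongs to $\MHRL(\phi^j)$ for every $j\ge17$.
\item For all sufficiently large $j$ we have $\MHRL(\phi^{j+2})=\MHRL(\phi^j)$. More precisely, one of the following holds.
\begin{enumerate}[(a)]
\item $B_\phi$ is a singleton or is fixed pointwise by $\phi$, and $\MHRL(\phi^j)=B_\phi$ for large $j$.
\item $B_\phi$ is non-trivial and $\phi$ acts on it as the reflection. For large $j$, the locus is $B_\phi$ if $j$ is even, and is the midpoint of $B_\phi$ if $j$ is odd.
\item $B_\phi$ is non-trivial and $\phi$ doubles lengths on it. For large $j$, the locus alternates between $B_\phi$ and one of its ends.
\end{enumerate}
\item The constant $17$ is optimal over every $K$: for
\begin{gather}
 \phi(z)=\frac{z}{(z-\pi^{17})(z-\pi^{25})^2},\label{eq:sharp}
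\end{gather}
we have $\MHRL(\phi^{16})\cap\MHRL(\phi^j)=\emptyset$ for every $j\ge17$.
\end{enumerate}
\end{mainth}

By Theorem \ref{th:quad}, there is no such absolute constant in degree two. Case (b) does occur, and there is no absolute threshold in (ii); see Remark \ref{th:examples}.

The closest earlier results on cubics are those of Kiwi--Nie \cite{KN23} and Okuyama \cite[Theorem 2]{OkuIndet}. They determine which semistable reductions become unstable under iteration, and one of these is $\zeta\mapsto\zeta^{-2}$ with positive depth at a critical point. Theorem \ref{th:cubic} describes where the loci go afterwards. The same reduction is the hardest case of our proof and is responsible for the constant $17$.

Nothing of this kind holds in higher degrees.

\begin{mainth}[Higher degrees]\label{th:higher}
Let $d\ge4$ and $\phi(z)=z^{\lfloor d/2\rfloor}+\pi z^{-\lceil d/2\rceil}$. Then $\MHRL(\phi^j)\cap B_\phi=\emptyset$ for every $j\ge3$, and every point of $\sH^1$ belongs to $\MHRL(\phi^j)$ for only finitely many $j$.
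\end{mainth}

These are McMullen maps. For $d=4$, the map acts on its Julia set as the tent map familiar from flexible Latt\`es maps. In view of the computations for the latter in \cite{Jacobs,JW19}, we claim no novelty for the failure of stationarity in that degree. The three theorems and Remark \ref{th:examples} give the following.

\begin{maincoro}
Fix $K$ and $d\ge2$. The loci $\MHRL(\phi^j)$ are eventually stationary for every $\phi\in K(z)$ of degree $d$ if and only if $d=2$. Every $\phi\in K(z)$ of degree $d$ has a conjugate all of whose sufficiently high iterations have semistable reduction if and only if $d\le3$.
\end{maincoro}

In Section \ref{sec:background} we recall the argument principle and rewrite \eqref{eq:slope} in terms of the orbit of the number $1/2$ under a sequence of affine maps. Theorems \ref{th:quad}, \ref{th:cubic}, and \ref{th:higher} are proved in Sections \ref{sec:quad}, \ref{sec:cubic}, and \ref{sec:higher}, respectively.

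\section{Background}\label{sec:background}

Let $\phi\in K(z)$ have degree $d>1$. An \emph{open disk} is a set $U(\Vv)$ with $\Vv\in T_\xi\sP^1$ and $\xi\in\sH^1$, and a \emph{closed disk} is the complement of such a set. For a disk $D$ of either kind, $\partial D$ denotes its boundary point $\xi$, and $D^c:=\sP^1\setminus D$.

Any two disks are nested, are disjoint, or cover $\sP^1$. For $D\subset D'$, the \emph{chain} $[D,D']$ of all disks $E$ with $D\subset E\subset D'$ is totally ordered, and $\partial E$ runs monotonically through $[\partial D,\partial D']$. Two nested disks with the same boundary are equal if both are open or both are closed.

\begin{fact}[{see \cite[Proposition 3.10]{Faber} and \cite[Chapter 9]{BR10}}]\label{th:argument}
Set $\phi_*U(\Vv):=U(\phi_*\Vv)$ and $\phi_*(D^c):=(\phi_*D)^c$. The non-archimedean argument principle attaches to each disk $D$ integers $s(D)\ge0$ and $m(D)\ge1$ such that
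\begin{gather}
 N_D(\eta):=(\phi^*\delta_\eta)(D)=s(D)+m(D)\cdot1_{\phi_*D}(\eta)\qquad(\eta\in\sP^1).\label{eq:AP}
\end{gather}
We call $(s(D),m(D))$ the \emph{type} of $D$. If $D$ has type $(s,m)$, then $D^c$ has type $(d-s-m,m)$. If $s(D)=0$, then $\phi(D)=\phi_*D$.

Let $D=U(\widevec{\xi\xi'})$, and let $\eta\in(\xi,\xi')$ be close enough to $\xi$. Then $\phi$ is injective on $[\xi,\eta]$ and multiplies lengths there by $m(D)$. The disks bounded by $\eta$ that contain $\xi'$ but not $\xi$ have the same type as $D$.
\end{fact}

\begin{lemma}\label{th:chain}
Let $D\subset D'$ be disks of types $(s,m)$ and $(s',m')$.
\begin{enumerate}[(i)]
\item We have $s\le s'$ and $s+m\le s'+m'$. Along $[D,D']$, the type changes only in passing from an open disk to the closed disk with the same boundary.
\item If $s+m>s'$, then $\phi_*$ is an order isomorphism $[D,D']\to[\phi_*D,\phi_*D']$. Moreover, $\phi$ is injective on $[\partial D,\partial D']$, with slope $m(E)$ at $\partial E$ for all but finitely many $E\in[D,D']$.
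\item If $s=0$, $s'=1$, and $\phi_*D\not\subset\phi_*D'$, then there are an open disk $V$ of type $(0,1)$ and a closed disk $X$ with $s(X)=1$ such that
\begin{gather*}
 D\subset V\subset X\subset D',\qquad \partial V=\partial X,\qquad \phi_*V=(\phi_*X)^c.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), evaluate $N_D\le N_{D'}$ off $\phi_*D'$ and on $\phi_*D$. It follows that the type changes finitely many times along the chain. By Fact \ref{th:argument}, an open member has the type of the slightly smaller members, and a closed member has the type of the slightly larger ones.

For (ii), let $E\subset E'$ be members of the chain. A point of $\phi_*E\setminus\phi_*E'$ would give $s+m\le s(E)+m(E)\le s(E')\le s'$. Hence $\phi_*$ preserves the order, and $\phi$ maps $[\partial D,\partial D']$ monotonically onto $[\phi(\partial D),\phi(\partial D')]$. Since $\phi$ is finite-to-one and $\phi_*$ preserves openness and closedness, (ii) follows.

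For (iii), let $V\subset X$ be the pair at which $s(\cdot)$ changes. By (ii), $\phi_*D\subset\phi_*V$ and $\phi_*X\subset\phi_*D'$. Thus $\phi_*V\not\subset\phi_*X$, and so $m(V)=1$ by (ii) again. An open disk which is not contained in a closed disk with the same boundary is its complement.
\end{proof}

\begin{fact}[\cite{FRL}, {\cite[Chapter 10]{BR10}}]\label{th:measure}
The probability measure $\nu=\nu_\phi$ is the weak limit of $d^{-j}(\phi^j)^*\delta_\xi$ for every $\xi\in\sH^1$, and $\phi^*\nu=d\nu$. Hence by \eqref{eq:AP},
\begin{gather}
 d\cdot\nu(D)=s(D)+m(D)\,\nu(\phi_*D).\label{eq:mass}
\end{gather}
The measure $\nu$ has no atoms unless $\phi$ has potential good reduction, that is, unless $\phi^{-1}(\xi)=\{\xi\}$ for some $\xi\in\sH^1$. In the latter case $\nu=\delta_\xi$, and \eqref{eq:slope} gives $\MHRL(\phi^j)=B_\phi=\{\xi\}$ for every $j$.
\end{fact}

The complement of a disk containing $\xi$ lies in a single direction at $\xi$. Therefore
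\begin{gather}
 \nu(D)\ge1/2\quad\text{for every disk $D$ meeting }B_\phi.\label{eq:half}
\end{gather}
Part (iii) of the next lemma is a form of the equidistribution of depths; compare \cite{DeMarco07,OkuDepth}.

\begin{lemma}\label{th:null}
Suppose that $\phi$ does not have potential good reduction, and let $D$ be a disk.
\begin{enumerate}[(i)]
\item If $D$ is \emph{trapped}, meaning that $\phi^n(D)\subset D$ for some $n\ge1$, then $\nu(D)=0$.
\item If $m(D)=m(\phi_*D)=d$, then $\nu(D)\in\{0,1\}$.
\item Let $\xi\in\sH^1$. For all sufficiently large $j$, we have $\sigma_j(\Vv)>0$ for every $\Vv\in T_\xi\sP^1$ with $\nu(U(\Vv))<1/2$, and $\sigma_j(\Vv)<0$ if $\nu(U(\Vv))>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The iterated $\phi^n$-preimages of a point of $D^c\cap\sH^1$ stay in $D^c$. So $\nu$ is carried by $D^c\cup\{\partial D\}$, and it has no atom at $\partial D$.

(ii) Put $\xi_n:=\phi^n(\partial D)$. The local degree is $d$ at both $\xi_0$ and $\xi_1$, so $L:=\rho(\xi_0,\xi_1)>0$. By \eqref{eq:AP}, each disk containing exactly one of $\xi_0,\xi_1$ has type $(0,d)$. Thus $\phi$ maps $[\xi_0,\xi_1]$ onto $[\xi_1,\xi_2]$ with slope $d$.

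Let $[\xi_1,\eta]$ be the intersection of these two intervals, and let $g$ be its length. If $g\ge dL/(d+1)$, then the point of $[\xi_0,\xi_1]$ at distance $L/(d+1)$ from $\xi_0$ is fixed and has local degree $d$, which is excluded. Hence $g/d<L-g$, so the preimage $\eta'\in[\xi_0,\xi_1]$ of $\eta$ lies in $[\xi_0,\eta)$. The disk $W:=U(\widevec{\eta'\xi_1})$ then satisfies $\phi(W)=U(\widevec{\eta\xi_2})\subset W$, so $\nu(W)=0$. As $\xi_1\in W$, either $\phi_*D$ or its complement lies in $W$. Finally, $\nu(D)=\nu(\phi_*D)$ by \eqref{eq:mass}.

(iii) As $\nu(\{\xi\})=0$, we have $d^{-j}\dep_{\Vv}\widetilde{(\phi^j)}_\xi\to\nu(U(\Vv))$ for each $\Vv$. The terms on the left have sum at most $1$ and their limits have sum $1$, so the convergence is uniform in $\Vv$. Only finitely many directions have mass above $1/4$. Now apply \eqref{eq:slope}.
\end{proof}

\begin{definition}[Formal masses]\label{th:formal}
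Given a disk $D_0$, put $D_n:=(\phi_*)^nD_0$, $\xi_n:=\partial D_n$, and $t_n:=\nu(D_n)$. Let $(s_n,m_n)$ be the type of $D_n$, and put $M_n:=m_0\cdots m_{n-1}$. The \emph{formal mass} $h_n$ of $D_n$ is defined by
\begin{gather*}
 h_0:=\frac12,\qquad h_{n+1}:=\frac{d\,h_n-s_n}{m_n}.
\end{gather*}
The formal mass of $D_n^c$ is $1-h_n$; this is what the recursion gives if one starts from $D_0^c$. We call $D_0$ \emph{balanced} if $t_0=1/2$.
\end{definition}

Iterating \eqref{eq:AP} and \eqref{eq:mass}, we obtain
\begin{gather}
 \bigl((\phi^j)^*\delta_\eta\bigr)(D_0)=\sum_{n=0}^{j-1}d^{j-1-n}M_ns_n+M_j1_{D_j}(\eta)
 =\frac{d^j}2-M_jh_j+M_j1_{D_j}(\eta),\label{eq:iterate}\\
 t_n-h_n=\frac{d^n}{M_n}\Bigl(t_0-\frac12\Bigr).\label{eq:error}
\end{gather}
In particular, $2M_jh_j$ is an odd integer when $d$ is odd. For $D_0=U(\Vv)$, the slope formula becomes
\begin{gather}
 \sigma_j(\Vv)=\epsilon_j(\Vv)+2M_j\bigl(h_j-1_{D_j}(\xi_0)\bigr).\label{eq:formal}
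\end{gather}

\begin{fact}\label{th:line}
For $\tau\in\bR$, put $\xi(\tau):=\xi_{0,|\pi|^\tau}$. Let $I_\tau$ and $O_\tau$ be the open disks bounded by $\xi(\tau)$ which contain $0$ and $\infty$, respectively. Define $f$ by $|\phi|_{\xi(\tau)}=|\pi|^{f(\tau)}$. If $I_\tau$ contains $n_0$ zeros and $n_\infty\ne n_0$ poles of $\phi$, then the right derivative of $f$ at $\tau$ is $n_0-n_\infty$, and $I_\tau$ has type $(\min\{n_0,n_\infty\},|n_0-n_\infty|)$. Its image $\phi_*I_\tau$ is $I_{f(\tau)}$ if $n_0>n_\infty$, and is $O_{f(\tau)}$ otherwise. The same rule gives the type and the image of $O_\tau$ from the zeros and poles in $O_\tau$.
\end{fact}

\section{Proof of Theorem \ref{th:quad}}\label{sec:quad}

Write $\xi:=\xi_\phi$. If $\tilde\phi_\xi$ has degree two, then Fact \ref{th:measure} applies.

The constant case is treated in \cite{OkuQuad}, and we recall the argument. By \eqref{eq:slope}, there are two directions $\Vv_1,\Vv_2$ of depth $1$, and the connected set $\Omega:=\{\xi\}\cup U(\Vv_1)\cup U(\Vv_2)$ misses $\phi(\xi)$. By \eqref{eq:AP}, each point of $\Omega$ has exactly one preimage in each $U(\Vv_i)$. Hence $\phi^j(\xi)\notin\Omega$, the depth for $\phi^j$ is $2^{j-1}$ at each $\Vv_i$, and all other depths vanish. So $\sigma_j>0$ on $T_\xi\sP^1$.

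Suppose now that $\tilde\phi_\xi$ has degree one. There is a unique direction $\Vv_1$ of positive depth, and it is not fixed, by \eqref{eq:slope}. The fixed-point divisor of $\phi$ reduces to the sum of $\Vv_1$ and the fixed-point divisor of $\tilde\phi_\xi$. So some fixed direction contains a classical fixed point of $\phi$. By \eqref{eq:AP}, the other preimage of this point lies in $U(\Vv_1)$.

Move the fixed point to $\infty$, its other preimage to $0$, and $\xi$ to $\xi_g$. Then $\phi(z)=az+b+c/z$ with $|a|=1$, $|b|\le1$, and $0<|c|<1$. As $\Vv_1$ is not fixed, $|b|=1$, and rescaling gives \eqref{eq:normal}.

Put $r_*:=|c|^{1/2}$ and $b_n:=1+a+\cdots+a^{n-1}$, so that $b_0=0$ and $b_{n+1}=ab_n+1$. Let $D(w,r)$ and $\overline D(w,r)$ be the Berkovich disks $\{|z-w|<r\}$ and $\{|z-w|\le r\}$. Let $w\in K^\circ$ and $r_*<r\le1$. On a thin annulus $r'<|z-w|<r$ we have $|c/z|<r'$. Hence
\begin{gather}
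 \phi_*D(w,r)=D(aw+1,r),\qquad m(D(w,r))=1,\qquad s(D(w,r))=1_{D(w,r)}(0),\label{eq:affine}
\end{gather}
the last equality by counting poles. The direction $\Vv=\widevec{\xi_{0,r}0}$ therefore has $\epsilon_j(\Vv)=-1$ if and only if $|b_j|<r$, and \eqref{eq:slope} and \eqref{eq:iterate} give
\begin{gather}
 \sigma_j(\Vv)=\epsilon_j(\Vv)-\sum_{1\le n<j,\ |b_n|<r}2^{j-n}
 \quad\begin{cases}
 =1&\text{if }r\le\min_{1\le n\le j}|b_n|,\\
 \le-1&\text{otherwise}.
 \end{cases}\label{eq:quadslope}
\end{gather}

To prove \eqref{eq:radius}, we check that $\sigma_j>0$ in every direction at $\xi_{0,r_j}$. Let $\Vw_0$ and $\Vw_\infty$ be the directions toward $0$ and $\infty$. If $r_j<1$, then $\sigma_j(\Vw_\infty)>0$, by \eqref{eq:quadslope} applied to $r>r_j$. If $r_j=1$, then $\phi$ maps $U(\Vw_\infty)$ onto itself, so the depth at $\Vw_\infty$ is $0$.

Suppose first that $r_j>r_*$. Then $\sigma_j(\Vw_0)=1$. Every remaining direction is a disk $D(w,r_j)$ not containing $0$. By \eqref{eq:iterate} and \eqref{eq:affine}, its depth is at most $\sum_{n=1}^{j-1}2^{j-1-n}=2^{j-1}-1$, so its slope is positive.

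Suppose next that $r_j=r_*$, so that $j\ge2$. We have $c^{-1/2}(\phi(c^{1/2}z)-1)=az+1/z$, whose reduction has degree two in every characteristic. Thus $\phi$ maps $\xi_{0,r_*}$ to $\xi_{1,r_*}$ with local degree two, and $s=0$ for every open disk bounded by $\xi_{0,r_*}$. Both $U(\Vw_0)$ and $U(\Vw_\infty)$ are mapped bijectively onto $\overline D(1,r_*)^c$. It follows that \eqref{eq:affine} holds for the closed disk $\overline D(0,r_*)$. It also holds for the other disks $\overline D(w,r_*)$, on which $|c/z|<r_*$.

Consequently, $\Vw_0$ and $\Vw_\infty$ have the same depth for $\phi^j$, and $\epsilon_j(\Vw_0)=1$. Hence $\sigma_j(\Vw_0)\ge\sigma_j(\Vw_\infty)>0$. Any other direction is mapped with degree at most two into $\overline D(1,r_*)\setminus\{\xi_{1,r_*}\}$. Apply \eqref{eq:iterate} to $\phi^{j-1}$, the disk $\overline D(1,r_*)$, and $\eta=\xi_{0,r_*}$. The indicator term, if non-zero, accounts for the preimage $\xi_{1,r_*}$. Since $0\notin\overline D(1,r_*)$, the depth in question is at most $2\sum_{n=2}^{j-1}2^{j-1-n}=2^{j-1}-2$. This proves \eqref{eq:radius}.

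Finally, the order of a projective transformation is the period of any point that it does not fix. So $|b_n|<1$ if and only if $\tilde\phi_\xi$ has finite order $p$ dividing $n$. In that case $|a^p-1|=|(a-1)b_p|<1$, and
\begin{gather*}
 b_{in}=b_n(1+a^n+\cdots+a^{(i-1)n}),\qquad 1+a^n+\cdots+a^{(i-1)n}\equiv i\pmod{(a^p-1)K^\circ}.
\end{gather*}
Hence $|b_{in}|=|b_n|$ if $i\ne0$ in $k$. If $\Char k=\ell>0$, then $|b_{\ell n}|\le\theta|b_n|$, where $\theta:=\max\{|\ell|,|a^p-1|\}<1$. The remaining assertions follow, $e$ being the least non-negative integer with $|b_{p\ell^e}|\le r_*$. \qed

\begin{remark}
Suppose that $\Char k=\ell>0$ in the order $p$ case, and put $q:=p\ell^e$. Then $\xi_{0,r_*}$ is a repelling periodic point of exact period $q$. The complement of $\bigcup_{n<q}\overline D(b_n,r_*)$ is mapped bijectively onto itself, so it is the Fatou component containing $\xi_\phi$. Hence the statement of \cite[Theorem 1]{OkuQuad} holds without change when $\Char k=2$, with $\xi_1^\phi=\xi_0^\phi=\xi_{0,r_*}$ in the notation there. In residue characteristic $0$, these Fatou components were analyzed by Kiwi \cite{Kiwi14}.
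\end{remark}

\section{Proof of Theorem \ref{th:cubic}}\label{sec:cubic}

Let $\phi$ be cubic. By Fact \ref{th:measure}, for (i) and (ii) we may assume that $\phi$ does not have potential good reduction. We use the notation of Definition \ref{th:formal}. The following proposition classifies the balanced disks. It will also show that from the $17$th iteration on, no slope leaving $B_\phi$ is negative.

\begin{proposition}\label{th:key}
Let $D_0$ be a disk, and suppose that for some $j\ge17$,
\begin{gather}
 0<h_j<1\quad\text{and}\quad t_j\text{ lies in the closed interval with ends }1/2\text{ and }h_j.\label{eq:H}
\end{gather}
Then $D_0$ is balanced, $m_1=m_2=1$, and $D_3=D_1$. Moreover, either $D_0$ has type $(1,1)$, or $m_0=2$ and the disks $D_1$ and $D_2^c$ are nested.
\end{proposition}

A balanced disk satisfies \eqref{eq:H} for every $j$, since then $h_j=t_j\in[0,1]$ and $2M_jh_j$ is odd.

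\subsection{Proof of Proposition \ref{th:key}}
Neither the hypothesis nor the conclusion changes when $D_0$ is replaced by $D_0^c$. We use Lemma \ref{th:chain}(i), (ii) without further mention.

Running the recursions backward from \eqref{eq:H}, we see that $t_n,h_n\in(0,1)$ for $n\le j$. So none of these $D_n$ is trapped, and
\begin{gather}
 s_n<3h_n<s_n+m_n\qquad(n<j).\label{eq:rule}
\end{gather}
The same holds for the complements. In particular, for $n<j$, a disk of formal mass $<1/3$ has $s=0$, and a disk of formal mass $>1/3$ does not have type $(0,1)$.

The differences $t_n-h_n$ all have the same sign. Their absolute values $e_n$ satisfy $e_n=(m_n/3)e_{n+1}$ and $e_j<1/2$. By Lemma \ref{th:null}(ii), no two consecutive terms of $m_0,\ldots,m_j$ equal $3$. Hence
\begin{gather}
 e_0\le e_1\le e_2\le e_3<\tfrac12\bigl(\tfrac23\bigr)^7<0.03,\qquad e_5<\tfrac12\bigl(\tfrac23\bigr)^6<0.044.\label{eq:small}
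\end{gather}
This gives the following packing rule.
\begin{itemize}
\item[(P)] If two or three of the disks $D_n,D_n^c$ $(n\le3)$ are pairwise disjoint, then the sum of their formal masses is less than $9/8$.
\end{itemize}
A disk with $s\ge1$ meets the finite set $\phi^{-1}(\xi_g)\subset\sH^1$, which gives a second rule.
\begin{itemize}
\item[(B)] The boundaries of a decreasing sequence of disks with $s\ge1$ are bounded in $(\sH^1,\rho)$.
\end{itemize}

\medskip\noindent\emph{Step 1: the case $m_0\ne2$.}
By \eqref{eq:rule}, $D_0$ has type $(1,1)$ or $(0,3)$. Then $D_0^c$ has the same type, and $h_1=1/2$. After passing to complements if necessary, either $D_1\subset D_0$ or $D_1\subset D_0^c$.

Suppose that $D_1\subset D_0$. As $D_0$ is not trapped, it has type $(1,1)$. If $n<j$, $D_n\subset D_0$, and $h_n\ge1/2$, then $D_n$ has type $(1,1)$ or $(0,2)$ by \eqref{eq:rule}. In either case $D_{n+1}\subset D_1\subset D_0$ and $h_{n+1}\ge1/2$, and in the latter $h_{n+1}\ge3/4$. By induction, $D_j\subset D_0$ and $h_j\ge1/2$. Now \eqref{eq:H} gives $1/2\le t_j\le h_j$. So $t_0\ge t_j\ge1/2$, while $t_0\le1/2$ by \eqref{eq:error}.

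Thus $D_0$ is balanced, and the induction continues for all $n$. As $h_n=t_n\le1/2$, every $D_n$ has type $(1,1)$. Hence $D_{n+1}\subset D_n$ and $\rho(\xi_n,\xi_{n+1})$ is constant. By (B) this constant is $0$, so $D_1=D_0$, as required.

Suppose that $D_1\subset D_0^c$. Then $D_2\subset D_1^c$, since $s_1+m_1>3/2>s(D_0^c)$. If $m_1=2$, then $D_1$ has type $(0,2)$ and $h_1+h_2=5/4$, contrary to (P). So $D_1$ has type $(1,1)$ or $(0,3)$. Disks of these two types cannot be nested, so $D_1$ has the type of $D_0$. As $m_0=m_1=3$ is excluded, this type is $(1,1)$. The same argument, one step later, shows that $D_2$ has type $(1,1)$.

Three disks of type $(1,1)$ cannot be pairwise disjoint, by \eqref{eq:AP}. Hence $D_0,D_2\subset D_1^c$ are nested. Since $\rho(\xi_1,\xi_2)=\rho(\xi_0,\xi_1)$, we get $D_2=D_0$, and then $t_0=1/2$ by \eqref{eq:mass}.

\medskip
From now on $m_0=2$, and we may assume that $D_0$ has type $(1,2)$. Then $h_1=1/4$ and $s_1=0$, so $D_0\not\subset D_1$. By (P), the disks $D_0^c$ and $D_1^c$ are not disjoint. Hence again $D_1\subset D_0$ or $D_1\subset D_0^c$.

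\medskip\noindent\emph{Step 2: the case $m_0=2$, $m_1=1$.}
The disk $F:=D_2^c$ has formal mass $1/4$, so $s(F)=0$. We claim that $F$ and $D_1$ are nested. They do not cover $\sP^1$, since $D_1$ is not trapped. If $D_1\subset D_0^c$, then $D_2\subset D_1^c$, that is, $D_1\subset F$. If $D_1\subset D_0$, then Lemma \ref{th:chain}(iii) gives disks $V,X$ with $\phi_*X\subset D_1$ and $D_2\subset\phi_*V=(\phi_*X)^c$, so $F$ meets $D_1$. This proves the claim.

Next, $m(F)=1$. This is clear if $F\subset D_1$. If $D_1\subset F$, then $D_2\subset D_3^c$, and $m(F)\ge2$ would give $h_2+h_3\ge3/4+5/8$, contrary to (P). So $h_3=1/4$ and $s_3=0$.

Now let $G$ be any disk of type $(0,1)$ such that $G':=(\phi_*G)^c$ lies in $G$ and $G'':=(\phi_*G')^c$ has $s(G'')=0$. Then $G''=G$. Indeed, both contain $G'$, and they do not cover $\sP^1$ because $s(G^c)=2$. So they are nested, and their boundaries are equidistant from $\partial G'$.

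If $F\subset D_1$, we take $G=D_1$ and obtain $D_3=D_1$. If $D_1\subset F$, then $D_3\subset F$ has type $(0,1)$, and $D_4^c$ has formal mass $1/4$. Taking $G=F$, we obtain $D_4=D_2$. Since $\phi$ is injective on $F$, again $D_3=D_1$. In both cases \eqref{eq:mass} gives $t_1=1/4$ and $t_0=1/2$.

\medskip
It remains to show that the case $m_0=2$, $m_1\ge2$ is impossible.

\medskip\noindent\emph{Step 3: a fixed point with reduction $\zeta^{-2}$.}
If $D_1\subset D_0$, then $D_2\subset D_1$ and $D_1$ is trapped. So $D_1\subset D_0^c$, and both have type $(0,2)$. Thus $h_2=3/8$, $D_2\subset D_1^c$, and $\rho(\xi_1,\xi_2)=2\rho(\xi_0,\xi_1)$. Since $h_0+h_1+h_2=9/8$, rule (P) shows that $D_0$ and $D_2$ are nested. Comparing distances, we get $D_2\subset D_0$. If $\xi_0=\xi_1$, then $D_4=D_2=D_0$ and $h_4=3/32$, contrary to \eqref{eq:rule}.

Hence $\phi$ has a fixed point $\alpha\in(\xi_0,\xi_1)$. Let $E_+\supset D_0$ and $E_-\supset D_1$ be the open disks bounded by $\alpha$. They have types $(1,2)$ and $(0,2)$, and $\phi_*$ exchanges them. By \eqref{eq:mass},
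\begin{gather*}
 \nu(E_+)=3/5,\qquad\nu(E_-)=2/5.
\end{gather*}

We have $s_2=1$. For otherwise Lemma \ref{th:chain}(iii), applied to $D_2\subset D_0$, shows that either $D_3\subset D_1$ or $D_2$ has type $(0,1)$. In the first case $D_1$ is trapped, and the second contradicts $h_2>1/3$. Consequently $D_3\subset D_1$, $s_3=0$, $D_4\subset D_2$, and $m_2,m_3\le2$.

Suppose that $m_2=m_3=1$, so that $h_3=1/8$ and $h_4=3/8$. The preceding argument can then be repeated. For $2\le2n<j$, it shows that $D_{2n}\subset D_{2n-2}$ has type $(1,1)$ and $D_{2n+1}\subset D_{2n-1}$ has type $(0,1)$. So $h_j\in\{1/8,3/8\}$, and \eqref{eq:H} gives $t_j\ge h_j$, whence $t_2\ge3/8$. But $t_4\le t_2$ and $t_4-3/8=9(t_2-3/8)$. So $D_0$ is balanced, and the repetition never stops. Since $\rho(\xi_{2n},\xi_{2n+2})\ge\rho(\xi_0,\xi_2)>0$, this contradicts (B).

Therefore $m_2m_3$ is $2$ or $4$, and $h_4$ is $3/16$ or $3/32$ accordingly. In particular $s_4=0$.

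\medskip\noindent\emph{Step 4: three chains.}
As $D_3$ is not trapped, Lemma \ref{th:chain}(iii) gives $D_4\subset V\subset X\subset D_2$. Put $Y:=\phi_*X\subset D_3$ and $Z:=\phi_*Y\subset D_4$, and consider the chains
\begin{gather*}
 \cS:=[X,E_+],\qquad\cN:=[Y,E_-],\qquad\cV:=[Z,V].
\end{gather*}
Then $\phi_*$ gives order isomorphisms
\begin{gather*}
 \cS\to\cN,\qquad\cN\to[Z,E_+]=\cV\sqcup\cS,\qquad\cV\to[\phi_*Z,Y^c].
\end{gather*}
Members of $\cS$ have type $(1,2)$ or $(1,1)$, members of $\cN$ have type $(0,2)$ or $(0,1)$, and members of $\cV$ have type $(0,1)$. By \eqref{eq:rule}, if $n\le16$ and $D_n$ or $D_n^c$ lies in $\cV\sqcup\cS$, then it lies in $\cS$ exactly when its formal mass exceeds $1/3$.

Put $\lev D:=\rho(\alpha,\partial D)$. Let $A$ be the smallest member of $\cS$ of type $(1,2)$; it is closed. Write $\lev A=u>0$ and $\lev X=u+w$, so that $\lev Y=2u+w$. Let $\kappa\le2u+w$ be the level of the smallest member of $\cN$ of type $(0,2)$. Then $\lev Z=2u+w+\kappa$, and
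\begin{gather}
 \rho(\partial Y,\partial\phi_*Z)=\rho(\partial V,\partial Z)=u+\kappa\le3u+w=\rho(\partial Y,\partial A).\label{eq:length}
\end{gather}
Hence the closed disk $\phi_*Z$ is not strictly contained in $A$. So every $G\in\phi_*\cV$ either contains $A$ or is disjoint from it. This leaves three possibilities:
\begin{gather}
 A\subset G\subset E_+,\qquad G^c\in\cN,\qquad\text{or}\qquad G\cap(A\cup Y)=\emptyset.\label{eq:three}
\end{gather}
In the last case we call $G$ \emph{lateral}.

A lateral disk does not contain $\alpha$, because its complement is connected. So it has mass $0$ or lies in one of
\begin{gather*}
 E_+\setminus D_0,\quad D_0\setminus X,\quad E_-\setminus D_1,\quad D_1\setminus D_3,\quad D_3.
\end{gather*}
As $\nu(X)\ge1/3$, these sets have masses at most $\frac1{10},\frac16,\frac3{20},\frac3{16},\frac1{16}$, respectively, up to an error less than $0.03$. Thus every lateral disk has mass less than $0.22$.

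The second possibility in \eqref{eq:three} is limited by the following rule.
\begin{itemize}
\item[(N)] If $n\le16$, and $D_n$ or $D_n^c$ lies in $\cN$ with formal mass $\frac25+\delta$, then $\delta<\frac4{15}\bigl(\frac49\bigr)^{\lfloor(16-n)/2\rfloor}$. In particular, this formal mass is less than $0.42$ if $n\le8$, less than $0.46$ if $n\le12$, and less than $0.52$ if $n\le14$.
\end{itemize}
Indeed, \eqref{eq:rule} gives $\delta<4/15$. If $\delta>0$ and $n\le14$, then the next disk has formal mass at least $\frac35+\frac32\delta$, so it lies in $\cS$. The disk after that lies in $\cN$ and has formal mass at least $\frac25+\frac94\delta$. Now (N) follows by descending induction on $n$.

\medskip\noindent\emph{Step 5: following the orbit.}
As $D_4\in\cV$, we have $h_5\in\{9/16,9/32\}$. By \eqref{eq:small}, $t_5>9/32-0.044>0.22$, so $D_5$ is not lateral. Hence $A\subset D_5$ and $s_5\ge1$, which forces $h_5=9/16$ and $m_2m_3=2$. Since $7/16>0.42$, rule (N) shows that $A\subset D_5\subset E_+$.

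In particular $\phi_*Z\subset E_+$, so \eqref{eq:length} gives $u+\kappa>\lev Y$, that is, $\kappa>u+w$. A member of $\cN$ of type $(0,1)$ is sent to a disk of level at least $2\kappa>\lev X$, hence into $\cV$. Therefore
\begin{gather}
 m_n=2\quad\text{whenever }n\le15,\ D_n\in\cN,\text{ and }h_n>1/9.\label{eq:ninth}
\end{gather}
Now $D_6\in\cN$ and $h_6=11/32$. So $m_6=2$, $h_7=33/64$, and $D_7\in\cS$. If $m_7=1$, then $h_8=35/64$, contrary to (N). Hence $m_7=2$ and $h_8=35/128$. Then $m_8=2$, $h_9=105/256$, and $D_9\in\cS$. There are two subcases.

\smallskip
(a) Suppose that $m_9=2$. Then $h_{10}=59/512>1/9$. So $m_{10}=2$, $h_{11}=177/1024$, $D_{11}\in\cV$, and $h_{12}=531/1024$.

We have $D_3\subset D_{10}$. Indeed, if $m_2=1$, then $D_2\subset D_9$ by comparing types in $\cS$; and if $m_3=1$, we compare types in $\cN$. Hence $A\subset D_5\subset D_{12}$. Since $1-h_{12}>0.46$, rule (N) gives $D_{12}\subset E_+$.

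For $0\le i\le4$, the disk $D_{12+i}$ therefore lies between $D_{5+i}$ and $(\phi_*)^iE_+$, and these two disks have the same type. So $D_{12+i}$ has the type of $D_{5+i}$, and
\begin{gather}
 h_{13}=\frac{569}{2048},\quad h_{14}=\frac{1707}{4096},\quad h_{15}=\frac{1025}{8192},\quad h_{16}=\frac{3075}{16384}.\label{eq:last}
\end{gather}
As $h_{16}<1/3$ and $s_{16}=1$, this contradicts \eqref{eq:rule}.

\smallskip
(b) Suppose that $m_9=1$, so that $D_9\subset A$. Then $h_{10}=59/256$. So $m_{10}=2$, $h_{11}=177/512>1/3$, and $D_{11}\in\cS$. Since $\lev D_{11}>\lev D_9$, we have $m_{11}=1$. Hence $h_{12}=19/512$, $D_{13}\in\cV$, and
\begin{gather*}
 h_{14}\in\{171/1024,\ 171/512\}.
\end{gather*}
We apply \eqref{eq:three} to $D_{14}$. By (N), $D_{14}^c\notin\cN$. If $A\subset D_{14}\subset E_+$, then $h_{15}\le1/1024$ and $h_{16}\le3/1024$. But then $D_9\subset D_{14}$ gives $D_{11}\subset D_{16}$, so $s_{16}\ge1$, contrary to \eqref{eq:rule}.

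So $D_{14}$ is lateral. It belongs to the same chain as $D_5$, so $D_{14}\subset D_5\setminus A\subset E_+\setminus A$. The disk $A':=\phi_*A$ contains $D_{10}$, so it has type $(0,2)$, and $\phi_*A'\supset D_{11}\supset X$. From \eqref{eq:AP} we obtain successively
\begin{align*}
 N_{D_{14}}&\le N_{E_+}-N_A=2\cdot1_{E_-\setminus A'},&&\text{so }D_{15}\subset E_-\setminus A',\\
 N_{D_{15}}&\le N_{E_-}-N_{A'}\le2\cdot1_{E_+\setminus X},&&\text{so }D_{16}\subset E_+\setminus X,\\
 N_{D_{16}}&\le N_{E_+}-N_X\le2\cdot1_{E_-},&&\text{so }D_{17}\subset E_-.
\end{align*}
In particular, $s_n=0$ and $m_n\le2$ for $14\le n\le17$. Thus $h_{16}\ge\frac94\cdot\frac{171}{1024}>0.37$ and $h_{17}>1/2$, whereas $t_{17}\le2/5$. So \eqref{eq:H} fails for $17$, and we must have $j\ge18$.

The disk $D_{16}$ lies in one of $E_+\setminus D_0$, $D_0\setminus D_2$, and $D_2\setminus X$. Since $m_2m_3m_4=2$, we have $e_2=\frac2{27}e_5<0.004$. Hence $t_{16}\le1/8+e_2<0.13$. So $e_{16}>0.24$, and $e_j\ge e_{18}\ge\frac94e_{16}>1/2$. This contradiction completes the proof of Proposition \ref{th:key}. \qed

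\subsection{Proof of Theorem \ref{th:cubic}(i), (ii)}
Write $B:=B_\phi$. We say that a direction $\Vv$ at a point $\xi\in B$ \emph{leaves} $B$ if $U(\Vv)\cap B=\emptyset$. Fix such a direction, and put $D_0:=U(\Vv)$.

We first show that $t_0<1/2$. Otherwise $D_0$ is balanced, so $D_3=D_1$ and $m_1=m_2=1$ by Proposition \ref{th:key}. Then $\phi^2$ fixes pointwise a short interval issuing from $\xi_1$ into $D_1$. Shrink $D_0$ slightly to an open disk $D_0'$, as in Fact \ref{th:argument}. The disks $D_0',D_1',D_2'$ have the types of $D_0,D_1,D_2$, and $D_3'=D_1'$. By \eqref{eq:mass}, these data determine the masses, so $\nu(D_0')=1/2$. Then $\partial D_0'\in B\cap U(\Vv)$, a contradiction.

Next we show that
\begin{gather}
 \sigma_j(\Vv)\ge0\quad\text{for every }j\ge17.\label{eq:leave}
\end{gather}
By \eqref{eq:error}, $h_j>t_j\ge0$, so $2M_jh_j$ is a positive odd integer. If $\sigma_j(\Vv)<0$, then \eqref{eq:formal} forces $\xi\in D_j$ and $h_j<1$. By \eqref{eq:half}, $1/2\le t_j<h_j<1$. So \eqref{eq:H} holds, and Proposition \ref{th:key} contradicts $t_0<1/2$.

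Let $L_j$ be the minimum locus of the restriction of $\hypRes_{\phi^j}$ to $B$. By \eqref{eq:leave}, $L_j\subset\MHRL(\phi^j)$ for $j\ge17$. For large $j$, all directions leaving $B$ at its ends have positive slope, by Lemma \ref{th:null}(iii). At an interior point of $B$, the two directions along $B$ are balanced by \eqref{eq:half}, so every other direction has mass $0$. For such a direction, \eqref{eq:mass} gives $s_n=t_n=0$ for all $n$, and all its depths vanish by \eqref{eq:half} and \eqref{eq:iterate}. Consequently,
\begin{gather}
 L_j\subset\MHRL(\phi^j)\ \text{ for }j\ge17,\qquad L_j=\MHRL(\phi^j)\ \text{ for large }j.\label{eq:L}
\end{gather}

It remains to compute $L_j$ when $B=[\xi^-,\xi^+]$ is non-trivial. Two nested balanced disks $D\subset D'$ have the same type. Indeed, $s(D')<3/2<s(D)+m(D)$, so $\phi_*D\subset\phi_*D'$. The function $N_{D'}-N_D\ge0$ has $\nu$-integral $0$. It is constant on each of the sets $\phi_*D$ and $(\phi_*D')^c$, which have positive mass, so it vanishes on both.

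Hence the type of $D_0:=U(\Vv)$, where $\Vv:=\widevec{\xi\xi^+}$, does not depend on $\xi\in(\xi^-,\xi^+)$. So $\phi$ is injective on $B$ with constant slope $m_0$, and $m_0\in\{1,2\}$ by Proposition \ref{th:key}.

Suppose that $m_0=1$. Then $D_1$ is balanced, so $\xi_1\in B$. Thus $\phi$ is an isometry of $B$, with $M_j=1$ and $h_j=1/2$ for all $j$. If $\phi^j$ is the identity on $B$, then \eqref{eq:formal} gives $\sigma_j(\Vv)=0$, so $L_j=B$. If $\phi^j$ is the reflection, then $\sigma_j(\Vv)$ is $-2$ before the midpoint and $2$ after it, so $L_j$ is the midpoint. This gives cases (a) and (b).

Suppose that $m_0=2$, and label the ends so that $D_0$ has type $(1,2)$. By Proposition \ref{th:key}, for $j\ge1$ we have $M_j=2$. Moreover, $D_j=D_1$ and $h_j=1/4$ for odd $j$, while $D_j=D_2$ and $h_j=3/4$ for even $j$. The nested disks $D_1$ and $D_2^c$ have mass $1/4$, so they miss $B$ by \eqref{eq:half}. They lie in one component $W$ of $\sP^1\setminus B$.

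As $\xi$ varies, the disks $D_1$ are nested, so $W$ does not depend on $\xi$. Having positive mass, $W$ is attached to an end of $B$. All $\xi_j$ with $j\ge1$ lie in the closure of $W$, so $\epsilon:=\epsilon_j(\Vv)$ depends on neither $j$ nor $\xi$. By \eqref{eq:formal}, $\sigma_j(\Vv)=\epsilon+1$ for odd $j$, and $\sigma_j(\Vv)=\epsilon-1$ for even $j$. So $L_j$ alternates between $B$ and one of its ends, which is case (c).

Together with \eqref{eq:L}, this proves (ii). In every case, $L_j$ depends only on the parity of $j$, and $L_1,L_2$ are nested. The smaller one equals $\MHRL(\phi^j)$ for some $j$, so it contains a type II point. This proves (i). \qed

\subsection{Proof of Theorem \ref{th:cubic}(iii)}
For the function \eqref{eq:sharp}, Fact \ref{th:line} gives the following table.
\begin{gather*}
\begin{array}{c|c|c}
 \text{disk}&\text{type}&\text{image under }\phi_*\\\hline
 I_\tau,\ \tau<17&(1,2)&O_{-2\tau}\\
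 I_\tau,\ 17<\tau<25&(1,1)&O_{-\tau-17}\\
 I_\tau,\ \tau>25&(0,1)&I_{\tau-67}\\
 O_\tau,\ \tau<17&(0,2)&I_{-2\tau}
\end{array}
\end{gather*}
Let $D_0=U(\Vv):=I_{4359/1024}$. Then
\begin{gather*}
 D_2=I_{4359/256},\quad D_4=I_{8711/128},\quad D_5=I_{135/128},\quad D_9=I_{135/8},\\
 D_{11}=I_{135/2},\quad D_{12}=I_{1/2},\quad D_{16}=I_8.
\end{gather*}
Note that $135/8<17<4359/256<25$. So the type of $D_n$ is $(1,2)$ for $n=0,5,7,9,12,14,16$, is $(1,1)$ for $n=2$, is $(0,1)$ for $n=4,11$, and is $(0,2)$ for the other $n\le16$. This is the itinerary of Step 5(a). Hence $M_{16}=2^{13}$, and by \eqref{eq:last},
\begin{gather*}
 2M_{16}h_{16}=3075,\qquad 2M_{17}h_{17}=3\cdot3075-2^{14}=-7159.
\end{gather*}
As $\xi_0\notin D_{16}$, formula \eqref{eq:formal} gives $\sigma_{16}(\Vv)>0$. Since $M_{j+1}h_{j+1}\le3M_jh_j$, it also gives $\sigma_j(\Vv)<0$ for every $j\ge17$. Thus $\MHRL(\phi^{16})$ is disjoint from $U(\Vv)$, while all the later loci lie in $U(\Vv)$. \qed

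\begin{remark}\label{th:examples}
The cubic function
\begin{gather*}
 \frac{(z-\pi^2)(1-\pi z)}{z(z-\pi)(1-\pi^2z)}
\end{gather*}
exchanges the disks $I_\tau$ and $O_{-\tau}$ for $|\tau|<1$, and both have type $(1,1)$. They are balanced by \eqref{eq:mass}, so this function is in case (b).

For a positive integer $n$, the cubic function
\begin{gather*}
 \frac{\pi z(z-\pi^{n+1})(1-\pi^{n+1}z)}{(z-\pi^n)(1-\pi^nz)}
\end{gather*}
sends $I_\tau$ to $I_{\tau+1}$ with type $(1,1)$ for $0\le\tau<n$. So $\sigma_j(\widevec{\xi_g0})=0$ for $j\le n$. The disk $I_0$ is not balanced, since otherwise the proof of (ii) would make the function an isometry of a compact interval, translating the germ at $\xi_g$ along that interval. Hence $\sigma_j(\widevec{\xi_g0})\ne0$ for large $j$, by Lemma \ref{th:null}(iii). So the threshold in (ii) cannot be chosen independently of $\phi$.
\end{remark}

\section{Proof of Theorem \ref{th:higher}}\label{sec:higher}

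Put $a:=\lfloor d/2\rfloor$ and $b:=\lceil d/2\rceil$, so that $a\ge2$ and $ab\ge d$. In the notation of Fact \ref{th:line}, $\phi(\xi(\tau))=\xi(f(\tau))$ with $f(\tau)=\min\{a\tau,1-b\tau\}$. The local degree at $\xi(\tau)$ is $a$, $d$, or $b$, according as $\tau$ is less than, equal to, or greater than $1/d$.

Since $f(1/d)=a/d\ge1/b$, counting degrees shows that the interval $\xi([0,1/b])$ contains all its preimages. So it carries $\nu$. Its only point of local degree $d$ is not fixed, so $\phi$ does not have potential good reduction.

Hence $F(\tau):=\nu(O_\tau)=1-\nu(I_\tau)$ is continuous and non-decreasing, $F(0)=0$, $F(1/b)=1$, and $B_\phi=\xi(F^{-1}(1/2))$. By \eqref{eq:mass},
\begin{gather}
 F(f(\tau))=\begin{cases}(d/a)\,F(\tau)&\text{if }\tau\le1/d,\\ (d/b)\,(1-F(\tau))&\text{if }\tau\ge1/d,\end{cases}
 \qquad F(1/d)=\frac ad.\label{eq:tent}
\end{gather}
By Lemma \ref{th:null}(iii), a point outside $B_\phi$ belongs to $\MHRL(\phi^j)$ for only finitely many $j$. So it suffices to prove that $\MHRL(\phi^j)\cap B_\phi=\emptyset$ for $j\ge3$.

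\subsection{Even degrees}
Here $a=b$. By \eqref{eq:tent}, $F>0$ on $(0,\infty)$, and in turn $F<1$ on $(-\infty,1/a)$. Since $a^{-2}\le1/d$, it follows that $a^{-2}$ is the least solution of $F(\tau)=1/2$. So $D_0=U(\Vv):=O_{a^{-2}}$ is balanced and disjoint from $B_\phi$.

We have $D_1=O_{1/a}$, and $D_j=I_0$ for $j\ge2$. For such $j$, therefore, $h_j=t_j=1$, $\xi_0\in D_j$, and $\xi_j=\xi_g\in D_0$. By \eqref{eq:formal}, $\sigma_j(\Vv)=-1$, so $\MHRL(\phi^j)\subset D_0$.

\subsection{Odd degrees}
Here $2a=d-1$ and $2b=d+1$. Let $\xi(\tau)\in B_\phi$, and put $\tau_n:=f^n(\tau)$ and $y_n:=F(\tau_n)$. Both $O_\tau$ and $I_\tau$ are balanced, so $2M_ny_n$ is odd. In particular $0<y_n<1$, and hence $\tau_n\ne1/d$ for all $n$.

Put $\Lambda_n:=(f^n)'(\tau)=\pm M_n$ and $x_n:=2\Lambda_ny_n$. By \eqref{eq:tent},
\begin{gather*}
 (\Lambda_{n+1},x_{n+1})=\begin{cases}(a\Lambda_n,\ d\,x_n)&\text{if }y_n<a/d,\\ (-b\Lambda_n,\ d(x_n-2\Lambda_n))&\text{if }y_n>a/d.\end{cases}
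\end{gather*}
We have $y_0=1/2>a/d$ and $y_1=d/(2b)>a/d$. Also $y_2=d/(2b^2)<a/d$, because $d^2<4b^2\le2ab^2$. Hence $(\Lambda_3,x_3)=(ab^2,d^2)$. By induction, for every $j\ge3$,
\begin{gather}
 a\mid\Lambda_j,\qquad d\mid x_j,\qquad x_j\equiv1\pmod{2a}.\label{eq:cong}
\end{gather}
In particular $x_j\ne\Lambda_j$, so $y_j\ne1/2$ and $\tau_j\ne\tau$.

Let $D_0=U(\Vv)$ be that one of $O_\tau,I_\tau$ for which $\xi(\tau)\in D_j$. By \eqref{eq:formal},
\begin{gather*}
 \sigma_j(\Vv)=\epsilon_j(\Vv)-2|\Lambda_j|\min\{y_j,1-y_j\}.
\end{gather*}
If $\Lambda_j<0$, then $f^j$ reverses the orientation at $\tau$, so $\xi(\tau_j)\in D_0$ and $\epsilon_j(\Vv)=-1$. If $\Lambda_j>0$, then \eqref{eq:cong} gives
\begin{gather*}
 2\Lambda_jy_j=x_j\ge d\quad\text{and}\quad 2\Lambda_j(1-y_j)=2\Lambda_j-x_j\ge2a-1\ge3.
\end{gather*}
In both cases $\sigma_j(\Vv)<0$, so $\xi(\tau)\notin\MHRL(\phi^j)$. This completes the proof of Theorem \ref{th:higher}. \qed

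\end{document}
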